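\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\def\cX{{\cal X}}
\def\cV{{\cal V}}
\def\cO{{\cal O}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\ra{\rightarrow}
\DeclareMathOperator{\Un}{Un}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Res}{Res}

\title{A short proof of density for the unipotent Albanese map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short algebraic proof of Kim's theorem that the De Rham unipotent
Albanese map of a $p$-adic curve has Zariski dense image. An equation for the
image is read as a section of the connection attached to the regular
representation of the fundamental group. Differentiating a minimal such section
once gives a contradiction. Affine and compact curves are treated together,
without iterated integrals or complex monodromy.
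\end{abstract}

Chabauty's argument of 1941 \cite{chabauty} has two halves. The first confines
the rational points of a curve to a $p$-adic subgroup of positive codimension in
the Jacobian, and the second shows that the curve meets this subgroup in a finite
set. In Kim's non-abelian version \cite{kim}, the first half becomes a question
about the dimension of Selmer varieties, while the second becomes a theorem of
functional transcendence. This paper is concerned with the second half.

We state the result now and postpone the definitions to section 1. Let $F_v$ be a
finite extension of $\Q_p$ with ring of integers $R_v$. Take a smooth proper curve
over $R_v$ with geometrically connected fibers, and let $\cX$ be the complement of
a divisor, possibly empty, that is smooth over $R_v$. Write $X$ for the generic
fiber of $\cX$, and fix $b\in \cX(R_v)$. (In \cite{kim} these data come from a
hyperbolic curve over a number field, but we will not need that.) Let $U^{DR}$ be
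the De Rham fundamental group of $(X,b)$, and let $U^{DR}_n$ be its quotient by
the $n$-th term of the descending central series, so that $U^{DR}_2$ is the
abelianization. Comparing the Frobenius and the Hodge filtration on the paths from
$b$ to a variable point gives the {\em unipotent Albanese map}
$$j^{DR}_n:\cX(R_v)\ra U^{DR}_n/F^0U^{DR}_n.$$

\begin{thm}[Kim \cite{kim}, theorem 1]
The map $j^{DR}_n$ has Zariski dense image for every $n\geq 2$.
\end{thm}

It costs nothing to prove a sharper statement, which covers each residue disk
separately, as the Diophantine applications require.

\begin{thm}
Let $n\geq 2$, and let $\Sigma$ be any infinite subset of $\cX(R_v)$. Then the
points $(x,j^{DR}_n(x))$ with $x\in\Sigma$ are Zariski dense in
$X\times (U^{DR}_n/F^0U^{DR}_n)$.
\end{thm}

Theorem 1 follows by taking for $\Sigma$ the points in the residue disk of $b$ and
projecting to the second factor.

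Kim's proof has five steps. He reduces to an affine curve, puts unipotent
connections into a normal form, identifies the universal connection with one built
from a free associative algebra, proves that iterated integrals are linearly
independent over the algebraic functions, and removes the effect of the Hodge
filtration by an induction on words. The third and fourth steps use monodromy over
$\C$. He records that the theorem was also proved by Faltings \cite{faltings}.
The shortest earlier route known to me is the one that Corwin and Zehavi follow
for relative completions (\cite{C-Z}, lemma 5.25 and proposition 5.26), in the
manner of Lawrence and Venkatesh (\cite{L-V}, section 3). There one embeds the
ground field in $\C$, compares the De Rham and Betti fundamental groups, continues
a complex period map to the universal cover, invokes the density of the topological
fundamental group in its completion, and carries the conclusion back to $F_v$.
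In the setting of quadratic Chabauty, Besser, M\"uller and Srinivasan
(\cite{BMS}, section 7) note that density follows from the uniqueness principle
for Coleman functions, once one knows that polynomial functions on the target
inject into Coleman functions. Finer results of Ax--Schanuel type are the subject
of \cite{BCFN}, \cite{dogra} and \cite{hast}.

The proof below stays over $F_v$ and needs no description of $U^{DR}$ beyond its
definition. Its model is the familiar proof that $\log z$ is transcendental: take
a relation of least degree, make it monic, and differentiate. This device is
classical in differential algebra, and Deneufch\^atel, Duchamp, Minh and Solomon
\cite{DDMS} used it to prove the independence of iterated integrals. Their result
can replace the fourth of Kim's steps, but it leaves the other four in place. Our
observation is that all five disappear if the device is applied directly to the
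regular representation of $U^{DR}_n$. The contradiction then comes from the fact
that a translation-invariant function on a group is constant.

Two further debts should be recorded. The idea of writing a Coleman function as a
pairing with a horizontal section of a unipotent connection is Besser's
\cite{besser}, and Betts \cite{betts} has shown that the coordinates of $j^{DR}_n$
arise in this way from algebraic data. Also, our one lemma is a unipotent case of
the principle that the Zariski closure of a horizontal leaf is a torsor for the
Tannakian Galois group (\cite{vdP-S}, theorem 1.28, and \cite{deligne2},
section 9). I claim no novelty for it as a statement of differential algebra. It
is proved here from scratch, and none of the results just mentioned is used in its
proof.

\section{The De Rham Albanese map and its image}

We begin by recalling the definition of the map, following \cite{kim}, section 1.
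Put $L=F_v$ and drop the superscript $DR$.

A vector bundle with connection $(\cV,\nabla)$ on $X$ is {\em unipotent} if it has
a filtration by $\nabla$-stable sub-bundles
\begin{equation}\label{flag}
0=\cV_0\subset \cV_1\subset\cdots\subset \cV_r=\cV,
\qquad \cV_i/\cV_{i-1}\simeq(\cO_X,d).
\end{equation}
These objects form a Tannakian category $\Un(X)$, with a fiber functor
$e_x:\cV\mapsto\cV_x$ for each $x\in X(L)$. A {\em path} from $b$ to $x$ is a point
of $P(x)=\Isom^{\otimes}(e_b,e_x)$, and $U=P(b)$. A horizontal section
$s\in H^0(X,\cV)$ is the same as a morphism $(\cO_X,d)\ra\cV$. Since paths commute
with morphisms and are the identity on the unit object, such a section satisfies
\begin{equation}\label{natural}
\gamma\, s(b)=s(x)\qquad\mbox{for every path $\gamma$ from $b$ to $x$.}
\end{equation}

The $P(x)$ are the fibers of a right $U$-torsor $P\ra X$. By Tannakian duality,
every finite-dimensional representation $V$ of $U$ is the fiber at $b$ of an object
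$\cV$ of $\Un(X)$, whose underlying bundle is $(P\times V)/U$ (\cite{deligne1},
section 10). Let $P_n$ be the push-out of $P$ to the unipotent algebraic group
$U_n$. If $V$ is a representation of $U_n$, a section of $P_n$ over an open set
$Y\subset X$ thus gives an isomorphism of algebraic vector bundles
$\cO_Y\otimes V\simeq \cV|_Y$.

On the residue disk of a point $x\in\cX(R_v)$, every unipotent connection has a
basis of horizontal analytic sections. Evaluating such sections at $b$ and at $x$
identifies $P(x)$ with the space of crystalline paths between the reductions of
$b$ and $x$, with scalars extended to $L$ (\cite{C-L}, proposition 2.4.1). Exactly
one crystalline path is fixed by the Frobenius (\cite{besser}, corollaries 3.2 and
3.3). We write $p^{cr}(x)$ for its image in $P(x)$ or in $P_n(x)$. The crystalline
path depends only on the reduction of $x$, so for every $w\in\cV_b$,
\begin{equation}\label{horizontal}
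x\mapsto p^{cr}(x)w\quad
\mbox{is a horizontal analytic section of $\cV$ on each residue disk.}
\end{equation}

The Hodge filtration on the coordinate ring of $P$ is a filtration by algebraic
sub-bundles (\cite{wojtkowiak}, theorem E; see also \cite{H-Z}). It determines a
closed subgroup $F^0U_n\subset U_n$ and an $F^0U_n$-torsor $F^0P_n\subset P_n$ over
$X$. The Albanese map is defined by choosing any $L$-point $p^H(x)$ of $F^0P_n(x)$
and setting
\begin{equation}\label{albanese}
j_n(x)=u(x)F^0U_n,\qquad u(x)=p^{cr}(x)^{-1}p^H(x)\in U_n(L).
\end{equation}
Since $F^0U_n$ is a successive extension of additive groups, its torsors over an
affine scheme are trivial. Over any affine open subset of $X$ we may therefore
take $p^H$ to be an algebraic section.

\medskip

{\em Proof of theorem 2.}
As $\cX(R_v)$ is compact, $\Sigma$ has an accumulation point $a\in\cX(R_v)$. Choose
a local parameter $t\in L(X)$ at $a$, an affine open set $Y\subset X$ containing
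$a$, and an algebraic section $p^H$ of $F^0P_n$ over $Y$. Let $f$ be a regular
function on $Y\times U_n$ such that
$$f(x,u(x))=0\qquad\mbox{for all } x\in\Sigma\cap Y.$$
The map $Y\times U_n\ra X\times(U_n/F^0U_n)$ is dominant, so it is enough to show
that $f=0$.

Let $U_n$ act on its coordinate ring by right translation, $(gw)(h)=w(hg)$. This
action is locally finite, so $f\in\cO(Y)\otimes V$ for some finite-dimensional
subrepresentation $V\subset\cO(U_n)$. Let $\cV$ be the unipotent connection with
$\cV_b=V$. Elements of $\cV_b$ are now functions on $U_n$, and can be evaluated at
the identity $1$. For a rational section $s$ of $\cV$, define a germ of a function
at $a$ by
$$\ell(s)(x)=\bigl(p^{cr}(x)^{-1}s(x)\bigr)(1).$$
Explicitly, let $w_1,\ldots,w_r$ be a basis of $V$. By (\ref{horizontal}), the
sections $p^{cr}w_k$ form a horizontal analytic frame near $a$. If
$s=\sum c_k\,p^{cr}w_k$, then $\ell(s)=\sum c_k\,w_k(1)$. Hence $\ell(s)$ is
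meromorphic at $a$, and analytic if $s$ is regular at $a$. The same formula shows
that $\ell$ is $L(X)$-linear and that
\begin{equation}\label{derivative}
\ell(\nabla_{d/dt}\,s)=\frac{d}{dt}\,\ell(s).
\end{equation}

\begin{lem}
If $s$ is a rational section of $\cV$ with $\ell(s)=0$, then $s=0$.
\end{lem}

Grant this for a moment. Let $s$ be the image of $f$ under the isomorphism
$p^H:\cO_Y\otimes V\simeq\cV|_Y$, so that $s(x)=p^H(x)f(x,\cdot)$. Then
$$\ell(s)(x)=\bigl(u(x)f(x,\cdot)\bigr)(1)=f(x,u(x)).$$
This is an analytic function of one variable whose zeros accumulate at $a$.
Therefore $\ell(s)=0$. By the lemma $s=0$, and so $f=0$.

\medskip

{\em Proof of lemma.}
Suppose not. Among the non-zero rational sections killed by $\ell$, choose one,
$s$, that lies in the term $\cV_i$ of (\ref{flag}) with $i$ as small as possible.
Its image in $\cV_i/\cV_{i-1}\simeq\cO_X$ is a non-zero rational function.
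Dividing $s$ by this function, we may assume that the image is $1$. Then
$\nabla_{d/dt}\,s$ lies in $\cV_{i-1}$, and $\ell$ kills it by (\ref{derivative}).
By minimality it is zero. That is, $s$ is horizontal.

In characteristic zero, $\nabla$ turns a pole of order $m\geq 1$ into a pole of
order $m+1$. So $s$ has no poles on $X$, and (\ref{natural}) applies to it. For
loops at $b$, it says that the function $s(b)\in V$ is invariant under translation,
and hence is a constant $c$. We have $c\neq 0$, because $s(b)$ maps to $1$ in the
fiber of $\cV_i/\cV_{i-1}$. For the path $p^{cr}(x)$, it says that
$p^{cr}(x)^{-1}s(x)=s(b)$. Thus $\ell(s)=c\neq 0$, a contradiction.
$\Box$

\section{Comments I}

The proof uses very little of the structure that enters the definition of $j_n$.
The Frobenius is needed only through (\ref{horizontal}), and any other horizontal
family of paths near $a$ would serve. The Hodge filtration is needed only to supply
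$p^H$, and any other algebraic section of $P_n$ would serve. In particular, neither
construction contributes any transcendence. That comes entirely from the lemma.

Compact curves need no separate treatment because the connection $\cV$ lives on all
of $X$, even though $p^H$ is defined only on $Y$. The horizontal section found in
the lemma extends over $X\setminus Y$ by itself, so the fundamental group of $Y$
never appears.

\section{Comments II}

Theorem 2 implies that $j_n^{-1}(Z)$ is finite for every proper Zariski closed
subset $Z\subset U_n/F^0U_n$. This is the form in which density is applied in
\cite{kim}, section 3, where $Z$ is the closure of the image of the Selmer variety.

When $L\neq\Q_p$, one can also view $j_n$ as a map to the $\Q_p$-points of the Weil
restriction $\Res^L_{\Q_p}(U_n/F^0U_n)$. Its image is dense there as well. To see
this, let $\sigma_1,\ldots,\sigma_d$ be the embeddings of $L$ into its Galois
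closure $E$ over $\Q_p$. Over $E$, a Weil restriction becomes the product of the
$d$ conjugates of the variety, so it is enough to prove that the points
$(\sigma_k u(x))_k$ are dense in $\prod_k U_n^{\sigma_k}$. The proof above shows
that $f\mapsto f\circ u$ embeds $\cO(U_n)$ in $L[[t]]$. Conjugating and taking the
tensor product over $E$ gives an embedding
$$\cO\Bigl(\prod_k U_n^{\sigma_k}\Bigr)\hookrightarrow E[[t_1,\ldots,t_d]]$$
whose image consists of series that converge near the origin. For $x$ near $a$,
the value of a function at $(\sigma_k u(x))_k$ is found by putting
$t_k=\sigma_k(t(x))$ in its series. The $\sigma_k$ are $E$-linearly independent
linear forms on $L\simeq\Q_p^d$, so this substitution is an invertible linear change
of variables. A non-zero convergent series cannot vanish on a neighborhood of $0$
in $\Q_p^d$, and the assertion follows.

\begin{thebibliography}{99}

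\bibitem{besser} Besser, A. Coleman integration using the Tannakian formalism.
Math. Ann. 322 (2002), 19--48.

\bibitem{BMS} Besser, A.; M\"uller, J. S.; Srinivasan, P. $p$-adic adelic metrics
and Quadratic Chabauty I. arXiv:2112.03873.

\bibitem{betts} Betts, L. A. Weight filtrations on Selmer schemes and the effective
Chabauty--Kim method. arXiv:2106.01218.

\bibitem{BCFN} Bl\'azquez-Sanz, D.; Casale, G.; Freitag, J.; Nagloo, J.
A differential approach to Ax--Schanuel, I. arXiv:2102.03384.

\bibitem{chabauty} Chabauty, C. Sur les points rationnels des courbes alg\'ebriques
de genre sup\'erieur \`a l'unit\'e. C. R. Acad. Sci. Paris 212 (1941), 882--885.

\bibitem{C-L} Chiarellotto, B.; Le Stum, B. $F$-isocristaux unipotents.
Compositio Math. 116 (1999), 81--110.

\bibitem{C-Z} Corwin, D.; Zehavi, S. The unipotent Chabauty--Kim--Kantor method for
relative completions. arXiv:2411.18846.

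\bibitem{deligne1} Deligne, P. Le groupe fondamental de la droite projective moins
trois points. Galois groups over $\Q$, Math. Sci. Res. Inst. Publ. 16, Springer,
1989, 79--297.

\bibitem{deligne2} Deligne, P. Cat\'egories tannakiennes. The Grothendieck
Festschrift, Vol. II, Progr. Math. 87, Birkh\"auser, 1990, 111--195.

\bibitem{DDMS} Deneufch\^atel, M.; Duchamp, G. H. E.; Hoang Ngoc Minh, V.;
Solomon, A. I. Independence of hyperlogarithms over function fields via algebraic
combinatorics. arXiv:1101.4497.

\bibitem{dogra} Dogra, N. Unlikely intersections and the Chabauty--Kim method over
number fields. arXiv:1903.05032.

\bibitem{faltings} Faltings, G. Mathematics around Kim's new proof of Siegel's
theorem. Diophantine geometry, CRM Series 4, Ed. Norm., Pisa, 2007, 173--188.

\bibitem{H-Z} Hain, R.; Zucker, S. Unipotent variations of mixed Hodge structure.
Invent. Math. 88 (1987), 83--124.

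\bibitem{hast} Hast, D. R. Functional transcendence for the unipotent Albanese map.
arXiv:1911.00587.

\bibitem{kim} Kim, M. The unipotent Albanese map and Selmer varieties for curves.
Publ. Res. Inst. Math. Sci. 45 (2009), 89--133.

\bibitem{L-V} Lawrence, B.; Venkatesh, A. Diophantine problems and $p$-adic period
mappings. Invent. Math. 221 (2020), 893--999.

\bibitem{vdP-S} van der Put, M.; Singer, M. F. Galois theory of linear differential
equations. Grundlehren Math. Wiss. 328, Springer, 2003.

\bibitem{wojtkowiak} Wojtkowiak, Z. Cosimplicial objects in algebraic geometry.
Algebraic $K$-theory and algebraic topology (Lake Louise, 1991), Kluwer, 1993,
287--327.

\end{thebibliography}

\end{document}
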